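\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Ratio $2$ is optimal for scheduling with duplication\\
and job-dependent communication delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\sf Scheduling with Duplication} ({\sf SD}) we are given a directed acyclic graph of unit
jobs, a communication delay for every job, and an unlimited supply of machines. A job may be
executed on several machines, and the goal is to minimize the makespan. Papadimitriou and
Yannakakis gave a $2$-approximation algorithm in 1988, and this ratio has not been improved since.
We prove that it is optimal: for every $\varepsilon>0$ it is NP-hard to achieve ratio
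$2-\varepsilon$, even if there are only $O(1/\varepsilon)$ distinct delays. The reduction starts
from a gap problem on layered graphs that Jansen and Ohnesorge recently proved to be NP-hard.
We also derive the same bound from the Small Set Expansion Hypothesis, without using their result.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Problem definition and our result}

A machine in a parallel computation has two ways to obtain a value that it needs: it can wait for
a message from another machine, or it can compute the value again. Papadimitriou and Yannakakis
\cite{PY} introduced the following model of this choice. The computation is a directed acyclic
graph $D$ whose nodes are unit length {\em jobs}. If $uv$ is an arc of $D$ then $u$ is an
{\em input} of $v$. Every job $u$ has a {\em delay} $c(u)$, which is the time needed to send its
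output to other machines. The number of machines is unlimited.

A {\em copy} of a job is an execution of it on some machine during an interval $[t,t+1)$,
$t \geq 0$. A {\em schedule} is a finite set of copies, at least one for every job, such that
copies on the same machine do not overlap and the following holds. If a copy of $v$ starts on
machine $P$ at time $t$, then every input $u$ of $v$ has a copy on $P$ that ends by time $t$, or
has a copy on some machine that ends by time $t-c(u)$. The {\em makespan} of a schedule is the
time at which its last copy ends.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\noindent
{\sf Scheduling with Duplication (SD)} \\
{\em Instance:} \ A directed acyclic graph $D$ and a positive integer delay $c(u)$ for every
job $u$. \\
{\em Objective:} Find a schedule of minimum makespan.
\end{minipage}}\end{center}

In the three field notation this is $P\infty \,|\, prec, p_j=1, c_j, dup \,|\, C_{\max}$.
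It was shown in \cite{PY} that {\sf SD} is NP-hard and admits ratio $2$. The algorithm there is
first given for a common delay and then extended to job-dependent delays and processing times.
Ratio $2$ is also known when every arc has its own delay \cite{PLW}. To the best of our knowledge,
no better ratio for {\sf SD} has been published, and neither has a lower bound that excludes an
approximation scheme. We close this gap.

\begin{theorem} \label{t:main}
For every fixed $0<\varepsilon<1$ it is NP-hard to approximate {\sf SD} within $2-\varepsilon$.
This is so even if the delays are polynomially bounded and take $O(1/\varepsilon)$ distinct values.
\end{theorem}

Consequently, $2$ is the approximation threshold of {\sf SD}, and also of its generalizations to
arbitrary processing times and arc delays. The number of distinct delays in our instances grows as
$\varepsilon$ decreases, and we make no claim about the special case of one common delay.

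The only external result in the proof of Theorem~\ref{t:main} is a lemma from a recent preprint of
Jansen and Ohnesorge \cite{JO}, which we use as a black box (Theorem~\ref{t:JO} below).
We therefore also give a version that does not depend on it. This version assumes the Small Set
Expansion Hypothesis (SSEH) of \cite{RS} and uses a lemma of Manurangsi \cite{Man}.

\subsection{Related work}

With duplication and unlimited machines, an optimal schedule can be found in polynomial time if
the delays do not exceed the processing times \cite{CC}, or if the jobs have unit length and
there is a common delay bounded by a constant \cite{JKS}. If the number of machines is part of
the input, then for unit jobs and a common delay $c$ an asymptotic ratio $O(\log c/\log\log c)$
was given in \cite{LR}. Job-dependent and machine-dependent delays in that setting are studied
in \cite{RSY}.

Without duplication the known ratios are much larger than $2$. For a common delay, a
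polylogarithmic ratio was obtained in \cite{DKRTZ}. For non-uniform delays, super-constant lower
bounds are given in \cite{DKRSTZ,GRT}. Such bounds cannot hold for {\sf SD}, which admits ratio $2$.

Our starting point is a standard type of gap: either a graph can be ordered so that its edges
respect the order, or any two large node sets are adjacent. Bansal and Khot \cite{BK} and Svensson
\cite{Sv} used such a gap to prove conditional lower bounds of $2-\varepsilon$ for precedence
constrained scheduling without delays. Bazzi and Norouzi-Fard \cite{BN} formulated a version with
many layers as a hypothesis. Jansen and Ohnesorge \cite{JO} proved a relaxation of this
hypothesis, using recent hardness results of Bonnet and of OpenAI for {\sf Uniform Sparsest Cut}.
In all these reductions the jobs compete for a limited number of machines. In {\sf SD} machines
are free, and what is new here is a way to force a single machine into a growing cascade of
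recomputations.

\subsection{Organization}

Section~\ref{s:prelim} introduces the gap problem. Section~\ref{s:red} describes the reduction and
deduces Theorem~\ref{t:main} from two lemmas, whose proofs occupy Sections \ref{s:yes} and
\ref{s:no}. Section~\ref{s:sse} derives the hardness of the gap problem from SSEH.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: banded graphs and dispersing graphs} \label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em $q$-layered graph} $H$ has $q+1$ disjoint node sets $V_0,\ldots,V_q$ of the same size $N$,
called {\em layers}, and each of its edges joins two consecutive layers. For $X \subseteq V_j$
with $j<q$ let $\Gamma(X)$ be the set of nodes in $V_{j+1}$ that have a neighbor in $X$.

\begin{definition}[banded graph] \label{d:banded}
$H$ is {\em banded} if every layer $V_j$ has a numbering $\nu$ by $1,\ldots,N$ and a set
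$Z_j \subseteq V_j$ of at most $N/q$ {\em exceptional nodes}, such that
$\nu(y) \geq \nu(x)-N/q$ for every edge $xy$ with $x \in V_j \setminus Z_j$ and
$y \in V_{j+1} \setminus Z_{j+1}$.
\end{definition}

\begin{definition}[dispersing graph] \label{d:disp}
$H$ is {\em dispersing} if for every $j<q$, any two sets $X \subseteq V_j$ and
$Y \subseteq V_{j+1}$ with $|X|,|Y| \geq N/q$ are joined by an edge.
\end{definition}

Let {\sf Gap}$(q)$ be the problem of distinguishing banded $q$-layered graphs from dispersing ones.
The next statement is a weakened form, in our notation, of \cite[Lemma~15]{JO}. That lemma relaxes
the ordering condition of \cite[Hypothesis~5]{BN}, and in its positive case every layer is split
into ordered blocks of equal size. We take the number of blocks large and keep only a
block-by-block numbering. Exceptional nodes are allowed in Definition~\ref{d:banded} for the sake
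of Lemma~\ref{l:sse}.

\begin{theorem}[Jansen and Ohnesorge \cite{JO}] \label{t:JO}
{\sf Gap}$(q)$ is NP-hard for every sufficiently large fixed $q$.
\end{theorem}

The following lemma, proved in Section~\ref{s:sse}, can replace Theorem~\ref{t:JO} throughout.

\begin{lemma} \label{l:sse}
Under SSEH, {\sf Gap}$(q)$ is NP-hard for every sufficiently large fixed $q$.
\end{lemma}

Instances with $N<q$ have bounded size, so we assume that $N \geq q$. We will use bandedness only
through the next claim. It says that by setting aside a few nodes in each layer, one can make the
set of nodes reached from $V_0$ shrink to almost nothing.

\begin{claim} \label{c:shrink}
If $H$ is banded then there are sets $E_j \subseteq A_j \subseteq V_j$, $j=0,\ldots,q$, such that:
\begin{itemize}
\item[{\em (i)}] $A_0=V_0$ and $A_q=E_q$.
\item[{\em (ii)}] $|E_j| \leq 4N/q$ for every $j$.
\item[{\em (iii)}] $\Gamma(A_j \setminus E_j) \subseteq A_{j+1}$ for every $j<q$.
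\end{itemize}
\end{claim}
\begin{proof}
Let
$$
A_j=Z_j \cup \{x \in V_j:\nu(x)>jN/q\} \ , \qquad
E_j=Z_j \cup \{x \in V_j:jN/q<\nu(x) \leq (j+2)N/q\} \ .
$$
Then $A_0=V_0$ and $A_q=E_q=Z_q$, which gives (i).
For (ii), we have $|E_j| \leq N/q+2N/q+1 \leq 4N/q$.
For (iii), let $y \in V_{j+1}$ be a neighbor of $x \in A_j \setminus E_j$.
Then $x \notin Z_j$ and $\nu(x)>(j+2)N/q$. Hence $y \in Z_{j+1}$ or $\nu(y)>(j+1)N/q$,
and in both cases $y \in A_{j+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The reduction} \label{s:red}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with an informal description. The instance has a sequence of ``clock'' jobs, which a good
schedule completes at a steady rate. To complete a clock, a machine must itself do some amount $b$
of work. The inputs of this work are ``gate'' jobs. They depend on the clock that is due about $b$
time units earlier, and their delay is slightly below $b$. If the clocks run $\alpha$ times slower
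than intended, then the messages from the gates arrive when only about $(\alpha-1)b$ time units
remain. For $\alpha<2$ this is too late for a constant fraction of the work, so the machine must
recompute the gates that this fraction needs. Those gates require a much larger amount of local
work, for which the same situation repeats on a larger time scale. The graph $H$ specifies which
work needs which gates. If $H$ is dispersing then the recomputation spreads through all the layers.
If $H$ is banded then it can be made to die out.

Now we give the details. Fix an integer $K \geq 10$, let $q=4K$, and let $H$ be a $q$-layered graph.
Define integers $r_0<r_1<\cdots<r_{q+1}$ by
$$
r_0=1 \ , \qquad r_{j+1}=r_j+K^{j+1}+1 \quad (0 \leq j<q) \ , \qquad r_{q+1}=r_q+K^q \ .
$$
Let $R=r_{q+1}$ and $L=KR$. All these numbers depend on $K$ only.

\begin{claim} \label{c:r}
$r_{j+1} \leq (K+2)K^j$ for $0 \leq j<q$, and $R \leq 3K^q$.
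\end{claim}
\begin{proof}
Both bounds follow from the inequality $r_j+1 \leq 2K^j$, $0 \leq j \leq q$. It holds for $j=0$.
If it holds for some $j<q$, then $r_{j+1}+1 \leq 2K^j+K^{j+1}+1 \leq 2K^{j+1}$.
\end{proof}

\begin{definition}[the instance $I(H)$] \label{d:inst}
There are $L$ jobs $z_1,\ldots,z_L$ called {\em clocks}, each of delay $1$.
The clocks $z_1,\ldots,z_R$ have no inputs. For every $i$ with $R<i \leq L$ there is a separate set
of jobs, called {\em stage $i$}, that consists of the following.
\begin{itemize}
\item
For $0 \leq j \leq q$ and $x \in V_j$, a set $B(x)$ of $K^{j+1}$ jobs, called the {\em body} of $x$.
Every body job has delay $2LN$.
\item
For $1 \leq j \leq q$ and $x \in V_j$, one job $g(x)$, called the {\em gate} of $x$.
Its delay is $(K-1)K^{j-1}N$.
\end{itemize}
The inputs of $z_i$ and of the jobs in stage $i$ are as follows, where all bodies and gates
are those of stage $i$.
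\begin{itemize}
\item[{\em (a)}]
The inputs of $z_i$ are the jobs in the bodies $B(x)$, $x \in V_0$.
\item[{\em (b)}]
For $x \in V_j$ with $j \geq 1$, the inputs of $g(x)$ are the jobs in $B(x)$ and the clock $z_{i-r_j}$.
\item[{\em (c)}]
For $x \in V_j$ with $j<q$, the inputs of each job in $B(x)$ are the gates $g(y)$,
$y \in \Gamma(\{x\})$.
\item[{\em (d)}]
For $x \in V_q$, the only input of each job in $B(x)$ is the clock $z_{i-R}$.
\end{itemize}
\end{definition}

The resulting graph is acyclic. Indeed, stage $i$ depends only on clocks with index below $i$, and
its arcs follow the order: bodies of $V_q$, gates of $V_q$, bodies of $V_{q-1}$, and so on up to
the bodies of $V_0$ and then $z_i$. For fixed $K$ there are $O(N)$ jobs, all delays are $O(N)$,
and $I(H)$ can be constructed in polynomial time. There are at most $q+2=4K+2$ distinct delays.

The two properties of the reduction are stated in the following lemmas.

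\begin{lemma} \label{l:yes}
If $H$ is banded then $I(H)$ has a schedule of makespan at most $LN$.
\end{lemma}

\begin{lemma} \label{l:no}
If $H$ is dispersing then every schedule of $I(H)$ has makespan greater than $(2-10/K)LN$.
\end{lemma}

Given $\varepsilon$, choose $K=O(1/\varepsilon)$ such that $K \geq 10/\varepsilon$ and
Theorem~\ref{t:JO} applies to $q=4K$. By the two lemmas, a $(2-\varepsilon)$-approximation algorithm
applied to $I(H)$ returns makespan at most $(2-\varepsilon)LN$ if $H$ is banded, and a larger makespan
if $H$ is dispersing. It therefore solves {\sf Gap}$(q)$, and Theorem~\ref{t:main} follows.
Using Lemma~\ref{l:sse} in place of Theorem~\ref{t:JO} gives the same bound under SSEH.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{l:yes}} \label{s:yes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A_j,E_j$ be as in Claim~\ref{c:shrink}. Since $q=4K$, we have $|E_j| \leq N/K$.
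Say that a job $u$ is {\em available} at time $t$ if some copy of it ends by time $t-c(u)$.
From then on, every machine can use $u$ as an input.

In our schedule every clock $z_i$ starts at time $iN-2$, and thus is available at time $iN$.
For $i \leq R$ the clock has no inputs, and we put it on a machine of its own.
Let $i>R$ and suppose that the earlier clocks have been scheduled. We schedule stage $i$ and $z_i$
on new machines. For $0 \leq j \leq q$ let
$$
t_j=(i-r_j)N \ , \qquad s_j=t_j-K^jN \ .
$$
By the definition of the numbers $r_j$,
\begin{equation} \label{e:t}
t_j=t_{j+1}+N+K^{j+1}N \quad (0 \leq j<q) \ , \qquad s_q=(i-R)N>0 \ .
\end{equation}
We use one {\em auxiliary machine} for every gate, and one {\em main machine} that computes $z_i$.

\subsection{The auxiliary machines}

For $1 \leq j \leq q$ and $x \in V_j$, the auxiliary machine of $x$ executes $B(x)$ during
$[s_j,t_j)$ and starts $g(x)$ at time $t_j$. The body fits into this interval, since
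$K^jN \geq K^{j+1}$.

\begin{claim} \label{c:avail}
For $0 \leq j \leq q$ and $x \in V_j$, all inputs of the jobs in $B(x)$ are available at time $s_j$.
\end{claim}
\begin{proof}
If $j=q$ then the only input is $z_{i-R}$, which is available at time $(i-R)N=s_q$.
If $j<q$ then every input is a gate of layer $j+1$. Its auxiliary copy ends at time $t_{j+1}+1$ and
its delay is $(K-1)K^jN$. By (\ref{e:t}) it is available at time
$$
t_{j+1}+1+(K^{j+1}-K^j)N=t_j-K^jN-N+1 \leq s_j \ . \qedhere
$$
\end{proof}

By Claim~\ref{c:avail}, the body jobs on the auxiliary machines have their inputs in time.
So does each gate $g(x)$, $x \in V_j$: its body precedes it on the same machine, and the clock
$z_{i-r_j}$ is available at time $t_j$.

\subsection{The main machine}

The main machine does the following for $j=q,q-1,\ldots,0$.
\begin{itemize}
\item
It executes the bodies of the nodes in $A_j$ without idle time, so that they end exactly at
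time $t_j$. The bodies of the nodes in $E_j$ come last.
\item
If $j \geq 1$, it executes the gates of the nodes in $A_j$ during $[t_j,t_j+N)$.
\end{itemize}
Finally, it starts $z_i$ at time $iN-2 \geq t_0$.

For $j<q$ the bodies of the nodes in $A_j$ have at most $K^{j+1}N$ jobs. By (\ref{e:t}) they start
no earlier than $t_{j+1}+N$, so no two copies on the main machine overlap.

\begin{claim} \label{c:main}
Every copy on the main machine has its inputs in time.
\end{claim}
\begin{proof}
The bodies of the nodes in $E_j$ have at most $(N/K)K^{j+1}=K^jN$ jobs. Hence they start no earlier
than $s_j$, and Claim~\ref{c:avail} applies to them. As $A_q=E_q$, this also shows that the main
machine starts no earlier than $s_q>0$.

Let $x \in A_j \setminus E_j$, so $j<q$. By Claim~\ref{c:shrink}(iii), the inputs of the jobs in $B(x)$
are gates of nodes in $A_{j+1}$, and these were executed earlier on the main machine.

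The gate of a node $x \in A_j$ is preceded on the main machine by $B(x)$, and its remaining input
$z_{i-r_j}$ is available at time $t_j$. Since $A_0=V_0$, all inputs of $z_i$ end on the main machine
by time $t_0$.
\end{proof}

Every job of stage $i$ has a copy: the bodies of layer $0$ on the main machine, and all other jobs on
auxiliary machines. All these copies, and that of $z_i$, end by time $iN \leq LN$.
This proves Lemma~\ref{l:yes}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{l:no}} \label{s:no}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Overview}

Let $H$ be dispersing and fix a schedule of $I(H)$. We may assume that its makespan is less
than $2LN$, as otherwise there is nothing to prove. Then the output of a body job never reaches
another machine in time. In other words:
\begin{itemize}
\item[$(*)$]
If a body job $u$ is an input of $v$, then every copy of $v$ is preceded by a copy of $u$ on the
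same machine.
\end{itemize}
Let $f(i)$ be the earliest time at which a copy of $z_i$ ends, and let $\alpha=2-8/K$.
We will show that every stage slows the clocks down by a factor of $\alpha$ on at least one of its
time scales. The scale may depend on the stage and on the schedule.

\begin{lemma} \label{l:slow}
For every $R<i \leq L$ there is $r \in \{r_1,\ldots,r_{q+1}\}$ such that
$f(i) \geq f(i-r)+\alpha rN$.
\end{lemma}

Lemma~\ref{l:slow} implies by induction that $f(i) \geq \alpha(i-R)N$ for all $i$. For $i \leq R$ the
right hand side is not positive, and for $i>R$ we get
$f(i) \geq \alpha(i-r-R)N+\alpha rN=\alpha(i-R)N$. Since $L=KR$, the makespan is at least
$$
f(L) \geq \left(2-\frac{8}{K}\right)\left(1-\frac{1}{K}\right)LN>\left(2-\frac{10}{K}\right)LN \ ,
$$
which is the bound in Lemma~\ref{l:no}.

We prove Lemma~\ref{l:slow} by contradiction. Fix $i$ and suppose that
\begin{equation} \label{e:fast}
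f(i)-f(i-r_j)<\alpha r_jN \qquad \mbox{for all } j=1,\ldots,q+1 \ .
\end{equation}
In Section~\ref{ss:spread} we deduce that one machine executes almost all bodies of stage $i$ in
every layer. In Section~\ref{ss:finish} we show that in the last layer it has no time to do so.

\subsection{Recomputation spreads through the layers} \label{ss:spread}

Let $P$ be a machine on which a copy of $z_i$ ends at time $f(i)$. Call a copy {\em local} if it is on
$P$ and ends by time $f(i)$. Let $X_j$ be the set of nodes $x \in V_j$ such that every job in the
body $B(x)$ of stage $i$ has a local copy.

\begin{claim} \label{c:spread}
$|X_j| \geq (1-1/K)N$ for all $j=0,\ldots,q$.
\end{claim}
\begin{proof}
By $(*)$ applied to $z_i$ we have $X_0=V_0$. Suppose that the bound holds for some $j<q$. Let
$$
\theta=f(i-r_{j+1})+(K-1)K^jN \ .
$$
Every gate of layer $j+1$ has the input $z_{i-r_{j+1}}$ and the delay $(K-1)K^jN$. Hence no such gate
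can reach $P$ from another machine before time $\theta$. By Claim~\ref{c:r},
$$
\alpha r_{j+1} \leq (2-8/K)(K+2)K^j \leq (2K-4)K^j \ .
$$
Together with (\ref{e:fast}) this gives
\begin{equation} \label{e:window}
f(i)-\theta<(2K-4)K^jN-(K-1)K^jN=(K-3)K^jN \ .
\end{equation}

Let $Y$ be the set of nodes $x \in X_j$ such that some job in $B(x)$ has a local copy that starts
before time $\theta$. If $x \in X_j \setminus Y$, then each of the $K^{j+1}$ jobs in $B(x)$ is executed
on $P$ between the times $\theta$ and $f(i)$. The bodies are pairwise disjoint, so (\ref{e:window})
implies $|X_j \setminus Y| \leq (1-3/K)N$. Therefore
$$
|Y| \geq (1-1/K)N-(1-3/K)N=2N/K \geq N/q \ .
$$

We claim that $\Gamma(Y) \subseteq X_{j+1}$. Let $y \in V_{j+1}$ be a neighbor of $x \in Y$, and consider
a local copy of a job in $B(x)$ that starts before time $\theta$. Its input $g(y)$ cannot come from
another machine, so $g(y)$ has an earlier copy on $P$. This copy is local. By $(*)$ every job in $B(y)$
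has a local copy too, that is, $y \in X_{j+1}$.

Thus $H$ has no edge between $Y$ and $V_{j+1} \setminus X_{j+1}$. Since $H$ is dispersing and
$|Y| \geq N/q$, we get $|V_{j+1} \setminus X_{j+1}|<N/q \leq N/K$.
\end{proof}

\subsection{Finishing the proof of Lemma~\ref{l:slow}} \label{ss:finish}

By Claim~\ref{c:spread}, at least $(1-1/K)N \cdot K^{q+1}=(K-1)K^qN$ body jobs of layer $q$ have
local copies. Each of these jobs has the input $z_{i-R}$, so all these copies are executed on $P$
between the times $f(i-R)$ and $f(i)$. Using (\ref{e:fast}) for $j=q+1$ and then Claim~\ref{c:r}, we get
$$
(K-1)K^qN \leq f(i)-f(i-R)<\alpha RN \leq 6K^qN \ .
$$
This contradicts $K \geq 10$. Hence Lemma~\ref{l:slow} holds, and with it Lemma~\ref{l:no}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{l:sse}} \label{s:sse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

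We use SSEH only through the following result.

\begin{theorem}[Manurangsi {\cite[Lemma~4]{Man}}] \label{t:Man}
Assume SSEH. For every fixed $\eta>0$, given a hypergraph with node set $W$ and hyperedge set $U$,
it is NP-hard to distinguish between the following two cases.
\begin{itemize}
\item[{\em (i)}]
There is a bisection $W_0,W_1$ of $W$ such that each of $W_0,W_1$ contains at least $(1/2-\eta)|U|$
hyperedges.
\item[{\em (ii)}]
Every set of at most $|W|/2$ nodes contains at most $\eta|U|$ hyperedges.
\end{itemize}
\end{theorem}

Given $q$, choose $t$ such that for every $p \in [1/4,3/4]$, a binomial random variable with
parameters $t,p$ takes no value with probability greater than $1/q$. Such $t$ exists, since the
largest point probability is $O(1/\sqrt{t})$ uniformly over these $p$. Let $\eta=1/(4qt)$.

From a hypergraph $(W,U)$ we construct a $q$-layered graph $H$ as follows. Every layer is a copy of
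$U^t$, so $N=|U|^t$. Two tuples $x,y$ in consecutive layers are adjacent if the hyperedges $x_\ell$ and
$y_\ell$ intersect for every $\ell=1,\ldots,t$. For fixed $q$ this takes polynomial time.

\begin{claim} \label{c:sse-yes}
In case (i) the graph $H$ is banded.
\end{claim}
\begin{proof}
Call a tuple exceptional if one of its hyperedges is contained in neither $W_0$ nor $W_1$.
There are at most $2\eta|U|$ such hyperedges, and thus at most $2\eta tN \leq N/q$ exceptional tuples
in each layer.

Let $h(x)$ be the number of indices $\ell$ with $x_\ell \subseteq W_0$. Number $U^t$ in
non-decreasing order of $h$, and use this numbering in every layer. For a uniformly random tuple,
$h$ is binomial with parameters $t$ and $p \in [1/2-\eta,1/2+\eta]$. By the choice of $t$, the tuples
with any given value of $h$ receive at most $N/q$ consecutive numbers.

If $x,y$ are adjacent and not exceptional, then for every $\ell$ the hyperedges $x_\ell,y_\ell$ lie on
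the same side of the bisection. Hence $h(x)=h(y)$, and so $|\nu(x)-\nu(y)| \leq N/q$.
\end{proof}

\begin{claim} \label{c:sse-no}
In case (ii) the graph $H$ is dispersing.
\end{claim}
\begin{proof}
The {\em density} of $X \subseteq U^s$ is $|X|/|U|^s$. We show by induction on $s$ that if
$X,Y \subseteq U^s$ both have density greater than $s\eta$, then some $x \in X$ and $y \in Y$ intersect
in every coordinate. Since $t\eta<1/q$, the case $s=t$ gives the claim.

Let $s=1$. By (ii), the union of the hyperedges in $X$ has more than $|W|/2$ nodes, and the same holds
for $Y$. The two unions have a common node, as required.

Let $s>1$. For $e \in U$ let $X_e=\{x' \in U^{s-1}:(e,x') \in X\}$, and let $X^*$ be the set of those
$e$ for which $X_e$ has density greater than $(s-1)\eta$. Then $X^*$ has density greater than $\eta$,
since otherwise $X$ has density at most $\eta+(s-1)\eta$. Define $Y_e$ and $Y^*$ in the same way.
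By the case $s=1$ there are intersecting hyperedges $e \in X^*$ and $e' \in Y^*$.
The induction hypothesis for $X_e$ and $Y_{e'}$ supplies the remaining coordinates.
\end{proof}

Theorem~\ref{t:Man} and Claims \ref{c:sse-yes} and \ref{c:sse-no} together prove Lemma~\ref{l:sse}.

\end{document}
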